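\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Vanishing of Alexander polynomials]{Polar Degree, Syzygies, and the Vanishing of Alexander Polynomials of Hypersurface Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V\subset\PP^{n+1}$ be a reduced hypersurface of degree $d$, with arbitrary singularities, and let $\U$ be its complement in a generic affine chart. We show that all the Alexander polynomials $\delta_1,\dots,\delta_n$ of $\U$ are trivial as soon as $|\chi(\U)|$ is within $c_nd^{\lceil(n+1)/2\rceil}$ of its value for a smooth hypersurface. The exponent is optimal. For isolated singularities, and using the recently proved Eisenbud--Green--Harris conjecture, we find for all $n\geq2$ and $d\geq3$ the least total Tjurina number of a hypersurface with non-trivial Alexander polynomial. Any set of singular points of smaller total Tjurina number can be omitted from Libgober's divisibility theorem.
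\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $V\subset\PP^{n+1}$ be a reduced complex hypersurface of degree $d\geq3$, let $H$ be a hyperplane transversal to $V$ in the stratified sense, and put $\U=\PP^{n+1}\setminus(V\cup H)$. For $i\leq n$, the $i$-th rational homology of the linking number infinite cyclic cover of $\U$ is a torsion $\Q[t,t^{-1}]$-module. Its order $\delta_i(t)$ is the \emph{$i$-th Alexander polynomial}, and the roots of $\delta_i$ are $d$-th roots of unity \cite{Ma}. If $V$ is smooth, then $\delta_1=\dots=\delta_n=1$.

Libgober proved that, for isolated singularities, $\delta_n$ divides the product of the local Alexander polynomials \cite{L1,L2}. Maxim \cite{Ma} and Liu \cite{Liu} extended this to arbitrary singularities. Liu and Maxim \cite{LM} then expressed the error in such estimates through an intersection form, and bounded its degree in terms of
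\[\mu=|\chi(\U)|.\]
They deduced that $\delta_n\neq1$ if the singularities are isolated and $\mu<(d-1)^{n+1}/d$, see \cite[Remark 7.6(c)]{LM}.

In most examples, however, the global polynomials are trivial while the local ones are not. This raises a basic question: \emph{how singular must $V$ be for an Alexander polynomial to be non-trivial?}

For plane curves, Nori's theorem \cite{No} gives a very effective answer. In higher dimensions, sharp answers were known for nodes. Cheltsov proved that a nodal threefold in $\PP^4$ with $b_4>1$ has at least $(d-1)^2$ nodes, and found the corresponding bound for double solids \cite{Ch1,Ch2}. Kloosterman \cite{K1} showed that the Eisenbud--Green--Harris (EGH) conjecture \cite{EGH} implies the bound $(d-1)^{(n+1)/2}$ for nodal hypersurfaces of any odd dimension $n$. That conjecture has now been proved in characteristic zero \cite{OAI}. For general isolated singularities, Lindner \cite{Lin} showed that a defect forces a total Tjurina number at least linear in $d$. We know of no comparable result for non-isolated singularities.

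\subsection{Main results}
By Dimca and Papadima \cite{DP}, $\mu$ is the degree of the gradient map of an equation of $V$. We measure the singularities of $V$ by the \emph{polar defect}
\[\eps(V)=(d-1)^{n+1}-\mu.\]
It is a non-negative integer, and it vanishes exactly when $V$ is smooth. For isolated singularities it is the sum of the Milnor numbers. Our first result says that this one number controls the vanishing of all the Alexander polynomials (see Theorem \ref{refined} and Example \ref{ex}).

\begin{thm}\label{A}
Let $V\subset\PP^{n+1}$ be any reduced hypersurface of degree $d\geq3$, and put $\gamma=d/(2(n+2)^2)$. If $\delta_i\neq1$ for some $1\leq i\leq n$, then
\[\eps(V)\geq\gamma^{\,n-i+\lceil(i+1)/2\rceil}.\]
The exponent is best possible for all $n$ and $i$. In particular, if $\eps(V)<\gamma^{\lceil(n+1)/2\rceil}$, then $\delta_1=\dots=\delta_n=1$.
\end{thm}

The proof does not use the EGH conjecture. With that conjecture, we obtain exact thresholds for isolated singularities. For a set $\Sigma$ of singular points, let $\tau(\Sigma)$ be the sum of their Tjurina numbers, and put $\tau(V)=\tau(\Sing V)$. Let $\nu_x(\lambda)$ be the number of Jordan blocks with eigenvalue $\lambda$ of the local monodromy at $x$. For a divisor $m$ of $d$, set
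\[
\theta(m)=\begin{cases}
(d-1)^{(n+1)/2}, & n\text{ odd},\ m=1,\\
(d-1)^{n/2}\,(d-d/m), & n\text{ even},\ m\geq2,\\
(d-1)^{(n+1)/2}\,(1+\lceil d/6\rceil), & n\text{ odd},\ m\geq2,\\
(d-1)^{n/2+1}, & n\text{ even},\ m=1.
\end{cases}
\]

\begin{thm}\label{B}
Assume that $n\geq2$ and that $V$ has only isolated singularities. Let $\lambda$ be a root of unity of order $m\mid d$, and let $\Sigma\subset\Sing V$ satisfy $\tau(\Sigma)<\theta(m)$. Then the multiplicity of $\lambda$ as a root of $\delta_n$ is at most
\[\sum_{x\in\Sing V\setminus\Sigma}\nu_x(\lambda).\]
In the first two cases of its definition, $\theta(m)$ is best possible for all $n$, $d$ and $m$.
\end{thm}

For $\Sigma=\emptyset$ this is the classical divisibility theorem. Taking $\Sigma=\Sing V$ answers the question above for isolated singularities.

\begin{cor}\label{C}
Assume that $n\geq2$, that $V$ has only isolated singularities, and that $\delta_n\neq1$. Let $\ell$ be the least prime factor of $d$. Then
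\[
\tau(V)\geq\begin{cases}(d-1)^{(n+1)/2},& n\text{ odd},\\ (d-1)^{n/2}\,(d-d/\ell),& n\text{ even},\end{cases}
\]
and the bound is attained for all $n$ and $d$. If equality holds and $n$ is odd, or $n$ and $d$ are both even, then $V$ is nodal and has an equation
\[l_1A_1+\dots+l_sA_s=0,\qquad\text{respectively}\qquad l_1A_1+\dots+l_sA_s+B^2=0,\]
where $s=\lceil n/2\rceil$ and the $l_i$ are linear forms.
\end{cor}

The proofs have two steps. First, Hodge theory turns a class in an Alexander module into a non-trivial syzygy of low degree among the partial derivatives. This step uses the pole order filtration, as in work of Deligne, Dimca and Saito \cite{DD,Di1,DS}; see also \cite{Di2,K2}.

Second, a syzygy of low degree forces a large base locus. For a finite base locus this is a Cayley--Bacharach statement, and we treat it with Gorenstein algebras, as Otwinowska and Kloosterman do \cite{Ot,K1}. For syzygies of degree less than $d-1$ it is due to du Plessis and Wall \cite{dPW}. When the base locus has positive dimension, the partial derivatives contain no Artinian complete intersection and this method does not apply. The main new ingredient is Theorem \ref{syz}, which treats this case by combining a Bezoutian rank estimate with Koszul complexes that are exact only in low degrees.

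\subsection{Summary}
Section \ref{prelim} collects the facts that we quote. In Section \ref{hodge} we construct the syzygy. Section \ref{degree} bounds the degree of a rational map whose components have a syzygy of low degree. Theorem \ref{A} is proved in Section \ref{arb}, and Theorem \ref{B} and Corollary \ref{C} in Section \ref{isol}. Section \ref{sharp} contains the examples which show sharpness.

\section{Preliminaries}\label{prelim}

Throughout, $N=n+1$, $e=d-1$ and $S=\C[x_0,\dots,x_N]$. The hypersurface $V$ has the reduced equation $f\in S_d$, with partial derivatives $f_0,\dots,f_N$. We take $H=\{x_0=0\}$ and put $g=f(1,x_1,\dots,x_N)$.

\subsection{Alexander modules}
Let $F=\{f=1\}\subset\C^{N+1}$ be the Milnor fibre, and $\pi:F\to U=\PP^N\setminus V$ the $d$-fold cyclic cover. Multiplication by $\exp(2\pi\sqrt{-1}/d)$ induces an automorphism $T$ of the mixed Hodge structure $H^i(F;\Q)$. For $i\leq n$, the polynomial $\delta_i$ is the characteristic polynomial of $T$, see \cite[Corollary 6.5]{Liu}. By the Lefschetz theorem, $\delta_i$ does not change when $V$ is replaced by its section with a generic $\PP^{i+1}$.

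For $1\leq k\leq d$ and a $T$-stable subspace $K\subset H^n(F;\Q)$, let $K_k\subset K\otimes\C$ be the eigenspace for $\exp(2\pi\sqrt{-1}\,k/d)$. Since $F$ is smooth, $H^n(F)$ has weights $\geq n$. The eigenspace $H^n(F)_d=H^n(U)$ has weights $\geq n+1$, because $W_nH^n(U)$ is the image of $H^n(\PP^N)$, which is zero \cite{De2}.

\subsection{The pole order filtration}
We grade polynomial forms on $\C^{N+1}$ by $\deg x_i=\deg\dd x_i=1$, and write $\iota$ for contraction with the Euler field. Put $\alpha=k/d$. The eigenspace $H^q(F)_k$ is the $q$-th cohomology of the complex of forms
\begin{equation}\label{forms}
\omega/f^{j+\alpha},\qquad j\geq0,\quad \deg\omega=jd+k,\quad \iota\omega=0.
\end{equation}

\begin{thm}[\cite{DD,DS}]\label{FP}
Every class in $F^pH^q(F)_k$ is represented by a form \eqref{forms} with $j\leq q-p$.
\end{thm}

This holds for arbitrary singularities. It is the inclusion of the Hodge filtration in the pole order filtration on $\mathcal O(*V)f^{-\alpha}$ (see also \cite{MP}), combined with Bott vanishing.

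\subsection{Projective degrees}
Let $\varphi=(g_0:\dots:g_N):\PP^N\dashrightarrow\PP^N$ be given by forms of degree $e$, not all zero. We put $\deg\varphi=0$ if $\varphi$ is not dominant, and
\[\eps(\varphi)=e^N-\deg\varphi.\]
If the $g_i$ have a common zero, then $\eps(\varphi)\geq1$ by the refined B\'ezout theorem \cite[Example 8.4.2]{Fu}.

On a resolution of $\varphi$, let $h$ and $L$ be the pull-backs of the hyperplane classes of the source and the target. The projective degrees of $\varphi$ are $d_j=L^jh^{N-j}$. Since $eh-L$ is effective and $h,L$ are nef, we have $d_{j+1}\leq e\,d_j$. Now $d_N=\deg\varphi$, and $d_{N-1}$ is the degree of the map $\bar\varphi$ given by $N$ generic linear combinations of the $g_i$, restricted to a generic hyperplane. Hence
\begin{equation}\label{section}
\eps(\varphi)\geq e\cdot\eps(\bar\varphi).
\end{equation}
For the gradient map of $f$ we have $\eps(\varphi)=\eps(V)$, and $d_j$ is the degree of the gradient map of a generic section $V\cap\PP^j$, see \cite{DP} and \cite[Theorem 9]{Hu}. Therefore
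\begin{equation}\label{polar}
\eps(V)\geq e^{\,n-i}\,\eps(V\cap\PP^{i+1}).
\end{equation}

\subsection{Koszul homology}
A \emph{syzygy of degree $a$} of forms $g_0,\dots,g_N$ of degree $e$ is a relation $\sum a_ig_i=0$ with $a_i\in S_a$. It is \emph{non-trivial} if its class in the Koszul homology $H_1(g_0,\dots,g_N;S)$ is non-zero. This class has degree $a+e$.

\begin{lem}\label{rigid}
If $H_1(g_1,\dots,g_r;S)$ vanishes in degrees $\leq D$, then so does $H_i(g_1,\dots,g_r;S)$ for every $i\geq1$.
\end{lem}

\begin{proof}
Let $H_i'$ be the Koszul homology of $g_1,\dots,g_{r-1}$. There are exact sequences
\[H_i'(-e)\xrightarrow{g_r}H_i'\to H_i\to H'_{i-1}(-e).\]
For $i=1$, the graded Nakayama lemma shows that $H_1'$ vanishes in degrees $\leq D$. By induction on $r$, so do all $H_i'$ with $i\geq1$. The same sequences give the claim for $i\geq2$.
\end{proof}

\section{From Alexander modules to syzygies}\label{hodge}

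To a dimension $n\geq1$ and a divisor $m$ of $d$ we attach the integers
\begin{equation}\label{tw}
(t,w)=\begin{cases}
(\lceil(n+1)/2\rceil,\ d-1), & m=1,\\
((n+2)/2,\ d-d/m), & m\geq2,\ n\text{ even},\\
((n+3)/2,\ 1+\lceil d/6\rceil), & m\geq2,\ n\text{ odd}.
\end{cases}
\end{equation}
Thus $1\leq t\leq N$, $d/6\leq w\leq e$, and $\theta(m)=e^{t-1}w$.

\begin{prop}\label{key}
Let $V$ be any reduced hypersurface. Let $K\subset H^n(F;\Q)$ be a $T$-stable mixed Hodge substructure on which $T$ has an eigenvalue of order $m$. Then some non-zero class in some $K_k$ is represented by a form $\omega/f^{j+\alpha}$ as in \eqref{forms}, such that the coefficients of
\[\dd\omega=\sum_{i=0}^N(-1)^ia_i\,\dd x_0\wedge\dots\wedge\widehat{\dd x_i}\wedge\dots\wedge\dd x_N\]
form a non-trivial syzygy of $f_0,\dots,f_N$, of degree $a=jd+k-N$ with
\begin{equation}\label{bound}
N(e-1)-a\ \geq\ (t-1)(e-1)+w-1.
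\end{equation}
\end{prop}

\begin{proof}
Let $0\neq c\in F^pK_k$, and represent $c$ by $\omega/f^{j+\alpha}$ with $j$ minimal. By Theorem \ref{FP} we have $j\leq n-p$. The form is closed, so
\begin{equation}\label{closed}
f\,\dd\omega=(j+\alpha)\,\dd f\wedge\omega.
\end{equation}
Hence $\dd f\wedge\dd\omega=0$, which says that $(a_0,\dots,a_N)$ is a syzygy.

Suppose that it is trivial, that is, $\dd\omega=\dd f\wedge\xi$ for an $n$-form $\xi$ of degree $(j-1)d+k$. Cartan's formula gives
\[(jd+k)\,\omega=\iota\,\dd\omega=d\cdot f\xi-\dd f\wedge\iota\xi.\]
If $j=0$, then $\xi=0$ for degree reasons, so $c=0$. If $j\geq1$, then subtracting a suitable multiple of $\dd(\iota\xi/f^{j-1+\alpha})$ lowers $j$. Both are impossible, so the syzygy is non-trivial. Its degree $a=jd+k-N$ satisfies
\[N(e-1)-a\ \geq\ \sigma(p,k):=(p+1)d-N-k.\]

It remains to choose $p$ and $k$. As $K$ is rational, every primitive $m$-th root of unity is an eigenvalue of $T$ on $K$. Let $k/d$ have reduced denominator $m$. Choose a Hodge type $(p,q)$ which occurs in the $k$-th eigenspace of a weight graded piece of $K$. Then $F^pK_k\neq0$, and by complex conjugation $F^q$ is non-zero on the conjugate eigenspace. Also $p+q\geq n$, and $p+q\geq n+1$ if $m=1$.

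If $m=1$, then $k=d$ and we may assume $p\geq t$. So $\sigma(p,d)\geq td-N\geq t(e-1)$.

If $m\geq2$ and $n=2s$, take $k=d/m$. When $p\geq s$, we get
\[\sigma(p,k)\geq s(e-1)+d-d/m-1.\]
Otherwise $q\geq s+1$, and $\sigma(q,d-k)\geq s(e-1)+d+d/m-1$, which is larger.

If $m\geq2$ and $n=2s-1$, take $k=ud/m$, where $u\leq m/2$ is the largest integer prime to $m$. Then $u\geq m/6$. Indeed, $u=1$ for $m=2$; and for $m>2$ it equals $(m-1)/2$, $m/2-1$ or $m/2-2$, according as $m$ is odd, divisible by $4$, or neither. One of $p,q$ is at least $s$. The corresponding one of $\sigma(p,k)$, $\sigma(q,d-k)$ is at least $s(e-1)+k\geq s(e-1)+\lceil d/6\rceil$.

In each case this is \eqref{bound}.
\end{proof}

\section{Syzygies and the degree of a rational map}\label{degree}

This section is purely algebraic, and nothing is assumed about base loci. Let $h_0(r)$ be the number of monomials of degree $\leq r$ in $N$ variables with all exponents $\leq e-1$. It is the Hilbert function of the quotient of $S$ by a regular sequence of $N$ forms of degree $e$. Setting $r^*=N(e-1)-1-r$, we have
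\[h_0(r)+h_0(r^*)=e^N.\]
For a finite set $\Gamma\subset\PP^N$, let $I_\Gamma$ be its ideal and $h_\Gamma(r)=\dim(S/I_\Gamma)_r$. The following estimate uses the Bezoutian of Scheja and Storch \cite{SS}; compare the interpolation results of Chardin and Philippon \cite{CP}.

\begin{lem}\label{bez}
Let $g_1,\dots,g_N\in S_e$, and let $\Gamma$ be a set of common zeros at which these $N$ hypersurfaces are smooth and meet transversally. Then, for every $r$,
\[e^N-|\Gamma|\ \geq\ h_0(r)-h_\Gamma(r).\]
\end{lem}

\begin{proof}
Choose an affine chart containing $\Gamma$, and write there
\[g_i(x)-g_i(y)=\sum_{l=1}^N\Delta_{il}(x,y)(x_l-y_l),\qquad\deg\Delta_{il}\leq e-1.\]
Put $\Delta=\det(\Delta_{il})$. For distinct $x,y\in\Gamma$, the matrix $(\Delta_{il}(x,y))$ kills $x-y$, so $\Delta(x,y)=0$. For $x\in\Gamma$, the value $\Delta(x,x)$ is the Jacobian determinant, which is non-zero. So the matrix $(\Delta(x,y))_{x,y\in\Gamma}$ has rank $|\Gamma|$.

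Since $\deg\Delta\leq N(e-1)$, every monomial of $\Delta$ has degree $\leq r$ in $x$ or degree $\leq r^*$ in $y$. Splitting $\Delta$ accordingly gives
\[|\Gamma|\leq h_\Gamma(r)+h_\Gamma(r^*).\]

Now perturb $g_1,\dots,g_N$ slightly to a regular sequence. By transversality, $\Gamma$ moves to a nearby set $\Gamma'$ of common zeros. The rank of an evaluation map is lower semicontinuous, so
\[h_\Gamma(r^*)\leq h_{\Gamma'}(r^*)\leq h_0(r^*)=e^N-h_0(r).\qedhere\]
\end{proof}

\begin{thm}\label{syz}
Let $N\geq1$, and let $\varphi=(g_0:\dots:g_N)$ be given by forms of degree $e\geq2$, not all zero. Let $1\leq c\leq N+1$ and $0\leq v\leq e-1$. Suppose that the $g_i$ have a non-trivial syzygy of degree $a\leq c(e-1)-v$. Then
\[\eps(\varphi)\geq\binom{b+t}{t},\qquad\text{where } t=N+1-c,\quad b=\lfloor v/c\rfloor.\]
\end{thm}

\begin{proof}
We fix $c$ and $v$ and use induction on $N$. If $t=0$, we only need $\eps(\varphi)\geq1$. This holds because the $g_i$ are not a regular sequence, and hence have a common zero. So let $t\geq1$.

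Replace $g_0,\dots,g_N$ by generic linear combinations. Then
\[\Gamma=\{g_1=\dots=g_N=0,\ g_0\neq0\}\]
is a generic fibre of $\varphi$. It consists of $\deg\varphi$ points, at which the intersection is transversal. Put $\fa=(g_1,\dots,g_N)$ and $A=S/\fa$.

\smallskip\noindent\emph{Case 1: $H_1(g_1,\dots,g_N;S)$ is non-zero in some degree $\leq a+e$.}
Then $N\geq2$, since $g_1\neq0$. Let $l$ be a generic linear form. A non-zero class of least degree is not a multiple of $l$, so it has non-zero image in $H_1(g_1,\dots,g_N;S/l)$. Thus the components of $\bar\varphi$ have a non-trivial syzygy of degree $\leq a$. By \eqref{section} and induction,
\[\eps(\varphi)\geq e\binom{b+t-1}{t-1}\geq\binom{b+t}{t},\]
because $(b+t)/t\leq b+1\leq e$.

\smallskip\noindent\emph{Case 2: $H_1(g_1,\dots,g_N;S)$ vanishes in degrees $\leq a+e$.}
By Lemma \ref{rigid}, the Koszul complex $K(g)$ of $g_1,\dots,g_N$ resolves $A$ in degrees $\leq a+e$. In particular, $\dim A_r=h_0(r)$ for $r\leq a+e$.

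Let $(a_0,\dots,a_N)$ be the given syzygy. Then $a_0\notin\fa$. Otherwise we could subtract trivial syzygies to make $a_0=0$, and the result would be trivial by the assumption of this case. On the other hand $a_0g_0\in\fa$, so $a_0\in I_\Gamma$. Put $\fb=(\fa:a_0)$. Multiplication by $a_0$ embeds $(S/\fb)_b$ in $(I_\Gamma/\fa)_{a+b}$. Lemma \ref{bez} now gives
\begin{equation}\label{epsb}
\eps(\varphi)\geq h_0(a+b)-h_\Gamma(a+b)=\dim(I_\Gamma/\fa)_{a+b}\geq\dim(S/\fb)_b.
\end{equation}

We claim that the ideal generated by $\fb_b$ has height less than $c$. If not, $\fb_b$ contains a regular sequence $Q=(Q_1,\dots,Q_c)$. Since each $Q_i$ kills $a_0$ in $A$, the top Koszul homology $H_c(Q;A)$ is non-zero in degree $D=a+cb$. Note that
\[D\leq a+e\qquad\text{and}\qquad D\leq c(e-1)<ce.\]
Consider the double complex $K(Q)\otimes_SK(g)$ in degree $D$. By the first inequality, its homology is $H_*(Q;A)_D$. Since $Q$ is a regular sequence, its homology is also $H_*(g_1,\dots,g_N;S/(Q))_D$. But the $c$-th term of the latter Koszul complex is zero in degrees less than $ce$. This contradiction proves the claim.

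So the forms in $\fb_b$ vanish on a subvariety of $\PP^N$ of dimension at least $N+1-c=t$. By Noether normalization, its homogeneous coordinate ring contains $t+1$ algebraically independent linear forms. Hence $\dim(S/\fb)_b\geq\binom{b+t}{t}$, and \eqref{epsb} finishes the proof.
\end{proof}

\section{Hypersurfaces with arbitrary singularities}\label{arb}

The following form of Theorem \ref{A} takes the order of the root into account.

\begin{thm}\label{refined}
Let $V\subset\PP^{n+1}$ be a reduced hypersurface of degree $d\geq3$. Suppose that $\delta_i$ has a root of order $m$, where $1\leq i\leq n$. Let $(t,w)$ be given by \eqref{tw}, with $i$ in place of $n$. Then
\[\eps(V)\geq(d-1)^{n-i}\left(\frac{4w}{(i+2)^2}\right)^{t}.\]
\end{thm}

\begin{proof}
By the Lefschetz theorem and \eqref{polar}, we may assume that $i=n$. Apply Proposition \ref{key} to $K=H^n(F;\Q)$. With $c=N+1-t$ and $v=w-1$, inequality \eqref{bound} reads $a\leq c(e-1)-v$. So Theorem \ref{syz} applies to the gradient map. Since $b+1\geq w/c$ and $ct\leq(N+1)^2/4$, it gives
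\[\eps(V)\geq\binom{b+t}{t}\geq\Big(\frac{b+1}{t}\Big)^t\geq\Big(\frac{w}{ct}\Big)^t\geq\Big(\frac{4w}{(n+2)^2}\Big)^t.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\delta_i\neq1$. By Theorem \ref{refined}, the integer $\eps(V)$ is positive, which settles the case $\gamma\leq1$. If $\gamma>1$, we use that $d-1\geq\gamma$, that $4w/(i+2)^2\geq\gamma$, and that $t\geq\lceil(i+1)/2\rceil$. The last assertion follows because $n-i+\lceil(i+1)/2\rceil\geq\lceil(n+1)/2\rceil$. The optimality of the exponent is shown in Example \ref{ex}.
\end{proof}

\begin{cor}
Suppose that $\eps(V)<\gamma^{\lceil(n+1)/2\rceil}$. Then $H^i(F;\Q)=0$ for $1\leq i\leq n$, and $H^j(V;\Q)\cong H^j(\PP^{n+1};\Q)$ for $n<j\leq2n$.
\end{cor}

\begin{proof}
The first claim restates $\delta_1=\dots=\delta_n=1$. It gives $H^i(U;\Q)=0$ for $1\leq i\leq n$. The second claim follows by Poincar\'e duality on $U$ and the exact sequence of the pair $(\PP^{n+1},V)$.
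\end{proof}

\begin{remark}
In this range, the identity $h_n\psi_n=\delta_n^2\det(\phi^\rho)$ of \cite[Theorem 1.2]{LM} becomes $\det(\phi^\rho)=h_n\psi_n$. So the error term studied there is the whole of the estimate.
\end{remark}

\section{Hypersurfaces with isolated singularities}\label{isol}

In this section $n\geq2$ and $V$ has only isolated singularities. We use the following case of the EGH conjecture.

\begin{thm}[\cite{OAI}]\label{egh}
Let $I\subset\C[x_1,\dots,x_N]$ be a homogeneous ideal containing a regular sequence of $N$ forms of degree $e\geq2$. Then $I$ has the same Hilbert function as a monomial ideal containing $x_1^e,\dots,x_N^e$.
\end{thm}

\begin{cor}\label{length}
Let $B$ be the quotient by such an ideal. Suppose that $B_\sigma\neq0$ for some $\sigma\geq\sigma_0=(t-1)(e-1)+w-1$, where $t\geq1$ and $1\leq w\leq e$. Then $\dim B\geq e^{t-1}w$. If equality holds, then $\sigma=\sigma_0$, and $B$ has the Hilbert function of $\C[y_1,\dots,y_t]/(y_1^e,\dots,y_{t-1}^e,y_t^w)$.
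\end{cor}

\begin{proof}
Some monomial of degree $\sigma$ lies outside the monomial ideal, and so do all its divisors. Its exponents $u_i$ are at most $e-1$, and it has $\prod(u_i+1)$ divisors. This product strictly decreases if we lower an exponent. It also strictly decreases if we move a unit from $u_i$ to $u_l$, where $i\neq l$ and $0<u_i\leq u_l<e-1$. So it is at least $e^{t-1}w$, with equality only for the exponents $(e-1,\dots,e-1,w-1,0,\dots,0)$, up to order.
\end{proof}

\subsection{Localization of the syzygy}
For $x\in\Sing V$, let $F_{(x)}=\pi^{-1}(B_x\setminus V)$, where $B_x$ is a small ball around $x$. The restriction $H^n(F)\to H^n(F_{(x)})$ is the natural map from the hypercohomology of the direct image of $\Q_F$ on $\PP^N$ to its stalk at $x$. It is therefore a $T$-equivariant morphism of mixed Hodge structures \cite{SaM}. The local Milnor fibre at $x$ is $(n-1)$-connected, so by the Wang sequence the $\lambda$-eigenspace of $H^n(F_{(x)})$ has dimension $\nu_x(\lambda)$ when $\lambda^d=1$.

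Let $\omega/f^{j+\alpha}$ be a closed $n$-form as in \eqref{forms}, and let $a_0$ be as in Proposition \ref{key}. Denote by $\omega'$ the restriction of $\omega$ to $\{x_0=1\}$. Then $\dd\omega'=a_0\,\dd x_1\wedge\dots\wedge\dd x_N$.

\begin{lem}\label{local}
If the class of $\omega/f^{j+\alpha}$ restricts to zero on $F_{(x)}$, then the germ of $a_0$ at $x$ lies in the Jacobian ideal $(\partial g)$.
\end{lem}

\begin{proof}
By the comparison theorem \cite{De1}, we have $\omega'/g^{j+\alpha}=\dd(\xi/g^{l+\alpha})$ for some $l\geq j$ and some germ $\xi$ of holomorphic $(N-2)$-form. Thus
\[g^{l+1-j}\omega'=g\,\dd\xi-(l+\alpha)\,\dd g\wedge\xi,\]
and $g$ divides $\dd g\wedge\xi$. The ring $\mathcal O_x/(g)$ is Cohen--Macaulay of dimension $N-1$, and $(\partial g)$ is primary to its maximal ideal. So the Koszul complex $(\Omega^\bullet/g\Omega^\bullet,\dd g\wedge)$ is exact in degree $N-2$, and $\xi=g\xi_1+\dd g\wedge\xi_2$. Therefore
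\[\omega'/g^{j+\alpha}=\dd(\xi_1/g^{l-1+\alpha})-\dd g\wedge\dd\xi_2/g^{l+\alpha}.\]
If $l>j$, the right side is the differential of $(\xi_1+\dd\xi_2/(l-1+\alpha))/g^{l-1+\alpha}$, so we can lower $l$. We may thus assume that $l=j$. Then
\[\omega'=g\,\dd\xi_1-(j-1+\alpha)\,\dd g\wedge\xi_1-\dd g\wedge\dd\xi_2,\]
and hence $\dd\omega'=(j+\alpha)\,\dd g\wedge\dd\xi_1$.
\end{proof}

\subsection{The divisibility theorem}
\begin{proof}[Proof of Theorem \ref{B}]
Let $K$ be the kernel of
\[H^n(F;\Q)\longrightarrow\bigoplus_{x\in\Sing V\setminus\Sigma}H^n(F_{(x)};\Q).\]
It is a $T$-stable mixed Hodge substructure. It is enough to show that, if $T$ has an eigenvalue of order $m$ on $K$, then $\tau(\Sigma)\geq\theta(m)$. Take the syzygy $(a_0,\dots,a_N)$ of degree $a$ given by Proposition \ref{key}.

Since $V\cap H$ is smooth, the sequence $f_1,\dots,f_N,x_0$ is regular. Put $\fa=(f_1,\dots,f_N)$ and $A=S/\fa$. Then $A$ defines the critical scheme $X$ of $g$, and $R=A/(x_0)$ is an Artinian Gorenstein algebra of socle degree $N(e-1)$. As the syzygy is non-trivial, $a_0\neq0$ in $A$.

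Let $Z\subset X$ be the subscheme defined by $I=(\fa:a_0)$. We have $f_0\in I$, so $f\in I$ by Euler's formula. Thus $Z$ lies in the Tjurina scheme, defined by $(g,\partial g)$. By Lemma \ref{local}, $Z$ is supported on $\Sigma$. The element $x_0$ is a non-zero-divisor on $S/I\cong a_0A$. So the algebra $B=S/(I,x_0)$ satisfies
\[\dim B=\operatorname{length}Z\leq\tau(\Sigma).\]

Write $a_0=x_0^rP$ in $A$, where $P$ has non-zero image in $R$. Then $I=(\fa:P)$. By Gorenstein duality there is a form $Q$ of degree $N(e-1)-\deg P$ with $PQ\neq0$ in $R$. This form is non-zero in $B$. Hence $B_\sigma\neq0$ for $\sigma=N(e-1)-a$. Now $B$ is a quotient of $R$, so \eqref{bound} and Corollary \ref{length} give
\begin{equation}\label{chain}
\tau(\Sigma)\geq\operatorname{length}Z=\dim B\geq e^{t-1}w=\theta(m).
\end{equation}
The sharpness of $\theta(m)$ is shown in Example \ref{ex}.
\end{proof}

\subsection{The extremal hypersurfaces}
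\begin{proof}[Proof of Corollary \ref{C}]
Apply Theorem \ref{B} with $\Sigma=\Sing V$. The stated bound is the minimum of $\theta(m)$ over the divisors $m$ of $d$. It is attained by Example \ref{ex}.

Suppose that equality holds. If $n$ is odd, then the root has order $m=1$, and $(t,w)=(s,e)$. If $n$ and $d$ are even, then $m=2$ and $(t,w)=(s+1,d/2)$. In both cases $N-t=s$ and $\sigma_0=N(e-1)/2$.

Equality holds throughout \eqref{chain}, so $Z$ is the whole Tjurina scheme. By Corollary \ref{length} we have $N(e-1)-a=\sigma_0$, that is,
\begin{equation}\label{half}
j+\alpha=N/2.
\end{equation}
The same corollary gives the Hilbert function of $B$. It shows that $I$ contains $s$ linear forms which are independent modulo $x_0$. They define a linear space $\Pi\cong\PP^t$ containing $Z$. It also shows that $I$ contains a form $G$ of degree $w$ which does not vanish identically on $\Pi\cap H$. The forms in $I_e$ have no common zero on $H$. So $G$ and $t-1$ generic elements of $I_e$ define a complete intersection in $\Pi$, of length $e^{t-1}w$. It contains $Z$, and so it equals $Z$.

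Let $x\in\Sing V$. We have shown that the Tjurina ideal $(g,\partial g)$ at $x$ is a complete intersection, so its colength equals its multiplicity. Since $g$ is integral over $(\partial g)$, this multiplicity is the Milnor number. Hence $g\in(\partial g)$. It follows that $Z=X$ near $x$, so $a_0$ is a unit at $x$. By K.~Saito's theorem \cite{SaK}, in suitable local coordinates $g$ is weighted homogeneous of degree $1$, with weights $q_i\in(0,1/2]$.

Write $\omega'$ as the contraction of $\dd x_1\wedge\dots\wedge\dd x_N$ with a vector field $\eta$. Then $\dv\eta=a_0$, and \eqref{closed} says that $\zeta=(j+\alpha)\eta/a_0$ satisfies $\zeta(g)=g$. So $\zeta$ differs from the weighted Euler field by a combination of the fields $(\partial_ig)\partial_l-(\partial_lg)\partial_i$. Such a combination vanishes at $x$, and so does its divergence. Comparing the traces of the linear parts at $x$ and using \eqref{half}, we get
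\[q_1+\dots+q_N=j+\alpha=N/2.\]
So all the weights equal $1/2$, and $x$ is a node.

Now $Z$ is a reduced complete intersection in $\Pi$, and $f|_\Pi$ vanishes to order two at each of its points. Hence $f|_\Pi$ lies in the square of the ideal of $Z$ in $\Pi$. If $n$ is odd, this square has no non-zero element of degree $d$, since $2e>d$. So $f|_\Pi=0$. If $n$ is even, its elements of degree $d$ are the scalar multiples of $G^2$, since $d/2+e>d$. So $f|_\Pi$ is a square. This gives the stated equations.
\end{proof}

\section{Sharpness of the estimates}\label{sharp}

\begin{example}\label{ex}
Let $1\leq i\leq n$, and let $G$ be one of the following polynomials in $i+1$ variables:
\begin{enumerate}
\item[(a)] $y_1z_1+\dots+y_sz_s$, where $i=2s-1$;
\item[(b)] $y_1z_1+\dots+y_sz_s+u^m$, where $i=2s$, $m\geq2$ and $m\mid d$;
\item[(c)] $y_1z_1+\dots+y_{s-1}z_{s-1}+u_1^2+u_2^3$, where $i=2s-1$ and $6\mid d$.
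\end{enumerate}
Substitute generic forms of degrees $1$, $d-1$, $d/m$, $d/2$, $d/3$ for the variables $y_l$, $z_l$, $u$, $u_1$, $u_2$, respectively. This defines a map $\Psi:\C^{N+1}\to\C^{i+1}$, and we take $f=G\circ\Psi$.

By Bertini's theorem, $V$ is smooth outside the linear space $\{y=0\}$. On that space one checks directly that the singular points are the zeros of $\Psi$. At a non-zero point of $\Psi^{-1}(0)$ the map $\Psi$ is a submersion. So the base scheme $Z$ of the gradient map is the complete intersection defined by the partial derivatives of $G$, composed with $\Psi$.

A local section of $\Psi$ at such a point maps the local Milnor fibre of $G$ into a fibre of $f$. The composite with $\Psi$ is the inclusion of the local Milnor fibre of $G$ in the global one, which is a homotopy equivalence. Hence
\[\Psi^*:H^i(\{G=1\})\longrightarrow H^i(F)\]
is injective, and it commutes with the monodromies. It follows that $\delta_i$ has a root of order $1$, $m$, $6$ in cases (a), (b), (c), respectively.

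Let $b_0,\dots,b_i\leq e$ be the degrees of the equations of $Z$. By \cite[Proposition 4.4]{Fu},
\[\eps(V)=\int_{\PP^N}(1+eh)^N\prod_{l=0}^i\frac{b_lh}{1+b_lh}=O\big(d^{\,n-i}\,b_0\cdots b_i\big).\]
The product $b_0\cdots b_i$ equals $e^s$, $e^s(d-d/m)$, $e^{s-1}d^2/3$ in the three cases. So $\eps(V)=O(d^{\,n-i+t})$, with $t$ as in Theorem \ref{refined}. Case (a), and case (b) with $m=2$, show that the exponent in Theorem \ref{A} is optimal.

For $i=n$ the singularities are isolated and $\tau(V)=b_0\cdots b_n$. In cases (a) and (b) this number is exactly $\theta(1)$ and $\theta(m)$, respectively. This proves the sharpness statements in Theorem \ref{B} and Corollary \ref{C}. Case (c) shows that, for $n$ odd and $m=6$, the threshold $\theta(m)$ is sharp up to a factor of $2$.
\end{example}

\begin{remark}
Two points remain open. The constant in Theorem \ref{A} is not optimal, and we do not know whether the inequality of Corollary \ref{C} holds for arbitrary singularities, with $\eps(V)$ in place of $\tau(V)$. We also do not know the exact thresholds for individual roots in the last two cases of the definition of $\theta(m)$.
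\end{remark}

\end{document}
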